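\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Unique crossing for weighted sums of\\ log-concave random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two weighted sums of i.i.d.\ variables with the same total weight have the same mean, so their distribution functions cross or coincide. How they cross is understood for symmetric log-concave densities and for gamma densities. We treat arbitrary log-concave distributions. For every exchangeable log-concave sample, we show that the distribution function of any weighted mean crosses that of the sample mean exactly once. The same holds for means of two different sample sizes, and for majorized weights that differ in two components. These statements follow from two general theorems. If $(T,Y)$ is log-concave and $E(Y\mid T)$ is monotone in $T$, then the distribution functions of $Y$ and $E(Y\mid T)$ cross once. If $(Y_1,Y_2)$ is log-concave, then the quantile function of the sum crosses the sum of the quantile functions once. For i.i.d.\ variables with standard deviation $\sigma$ and arbitrary weights $a$ majorized by $b$, we prove that Proschan's peakedness comparison holds without symmetry at all distances greater than $15\sigma\max|b_i|$ from the mean. This is optimal up to the constant.
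\end{abstract}

\section{Main results and examples}

This paper studies how the distribution function of a weighted sum responds when the weights are made more nearly equal. For random variables $Y_1,\ldots,Y_n$ and $a\in\R^n$, put
\[
S_a=\sum_{i=1}^n a_iY_i,\qquad F_a(t)=\Pr(S_a\le t).
\]
For positive i.i.d.\ variables, Karlin and Rinott \cite{KR} and Yu \cite{Yu11} gave log-concavity conditions under which $F_a$ lies entirely on one side of $F_b$. Their hypotheses compare the logarithms, or certain powers, of the weights by majorization. When the weights themselves are so compared, the two sums have equal means and no such ordering can hold. The natural substitute is that $F_a$ and $F_b$ cross only once, so that the more balanced sum has the lighter tail on each side of a single point.

We write $a\prec b$, and say that $b$ \textit{majorizes} $a$, if $a$ is a convex combination of the rearrangements $b^\pi=(b_{\pi(1)},\ldots,b_{\pi(n)})$ of $b$; see \cite{MO}. A function $g\ge0$ is \textit{log-concave} if $g((1-\theta)x+\theta y)\ge g(x)^{1-\theta}g(y)^\theta$ for all $x,y$ and $0<\theta<1$. A random vector is \textit{log-concave} if it has a log-concave density on some affine subspace. This class is closed under linear maps and contains every vector with independent log-concave components.

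For random variables $X$ and $Y$ with the same finite mean, define
\[
\Delta_{X,Y}(t)=E(Y-t)_+-E(X-t)_+,\qquad t\in\R.
\]
We write $X\lhd Y$ if $\Delta_{X,Y}$ is non-negative and log-concave. The function $\Delta_{X,Y}$ is continuous, vanishes at $\pm\infty$, and has right derivative $\Pr(Y\le t)-\Pr(X\le t)$. Hence, if $X\lhd Y$ and $t_0$ maximizes $\Delta_{X,Y}$, then
\begin{equation}\label{cross}
\Pr(Y\le t)\ge\Pr(X\le t)\quad (t<t_0),\qquad
\Pr(Y\le t)\le\Pr(X\le t)\quad (t\ge t_0).
\end{equation}
Unless $X$ and $Y$ have the same distribution, each inequality is strict somewhere. We then say that the distribution functions \textit{cross exactly once}; they are allowed to agree on an interval around $t_0$.

We first state the results on weighted sums (Theorems \ref{thm1} and \ref{thm2}), and then the general facts behind them (Theorems \ref{thm3}--\ref{thm5}). Examples and applications follow. Section \ref{sec2} contains the proofs, apart from two one-dimensional estimates that are left to the Appendix.

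\begin{theorem}\label{thm1}
Let $(Y_1,\ldots,Y_n)$ be exchangeable and log-concave. Suppose that $a,b\in\R^n$ are related in one of the following ways:
\begin{enumerate}
\item[(i)] the indices are partitioned into blocks, and $a_i$ is the average of $b$ over the block containing $i$;
\item[(ii)] $a=\lambda b+(1-\lambda)b^\pi$ for some permutation $\pi$ and some $\lambda\in[0,1]$.
\end{enumerate}
Then $S_a\lhd S_b$. In particular, if $\Pr(Y_1\ne Y_2)>0$ and $a$ is not a rearrangement of $b$, then $F_a$ and $F_b$ cross exactly once.
\end{theorem}

\begin{theorem}\label{thm2}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ with a log-concave density, mean $\mu$ and variance $\sigma^2$. For $a,b\in\R^n$ with $a\prec b$, put
\[
w=\sigma\min\{4\|b\|_2,\ 15\|b\|_\infty\}.
\]
Then
\begin{equation}\label{window}
F_b(t)\ge F_a(t)\quad\Bigl(t<\mu\sum b_i-w\Bigr),\qquad
F_b(t)\le F_a(t)\quad\Bigl(t>\mu\sum b_i+w\Bigr).
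\end{equation}
\end{theorem}

\begin{remark}
The standard deviation of $S_b$ is $\sigma\|b\|_2$. When the weight is spread over many terms, the interval excluded in (\ref{window}) is therefore short compared with the fluctuations of $S_b$.

The order $\sigma\|b\|_\infty$ cannot be improved for any $n\ge2$. Take standard exponential variables, $a=(1,\ldots,1)$ and $b=(1+\varepsilon,1-\varepsilon,1,\ldots,1)$. Laplace transforms show that $\varepsilon^{-2}\Delta_{S_a,S_b}$ is the density of a sum of $n+2$ independent exponential variables with means $1+\varepsilon,1-\varepsilon,1,\ldots,1$. As $\varepsilon\to0$, its mode tends to $n+1=ES_b+1$. Thus 15 cannot be replaced by a number smaller than 1.
\end{remark}

The two theorems should be compared with the following known results.

\begin{known}[Proschan \cite{Pr}]\label{thmA}
If $Y_i$ are i.i.d.\ with a log-concave density symmetric about zero, and $a\prec b$ are non-negative, then $F_b(t)\le F_a(t)$ for all $t>0$.
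\end{known}

\begin{known}[Yu \cite{Yu17}]\label{thmB}
If $Y_i$ are i.i.d.\ gamma variables with shape $\alpha\ge1$, and $a\prec b$ are non-negative and not rearrangements of each other, then $F_a$ and $F_b$ cross exactly once.
\end{known}

In Theorem \ref{thmA}, symmetry identifies the crossing point in advance. Theorem \ref{thmB} settles, for $\alpha\ge1$, a conjecture of Diaconis and Perlman \cite{DP}; Yu also showed that the conjecture fails for $\alpha<1$. Diaconis and Perlman had proved it when $a$ has equal components, when $n=2$, and, for $\alpha\ge1$, when $a$ and $b$ differ in two components. These arguments depend on special properties of the gamma family. Theorem \ref{thm1} establishes all three cases for every log-concave distribution, with real weights and without independence.

Inequalities of the form (\ref{window}) were obtained for gamma variables by Bock, Diaconis, Huffer and Perlman \cite{BDHP} and by Roosta-Khorasani and Sz\'ekely \cite{RS}. The latter authors point out the lack of general results for asymmetric distributions. Their excluded interval has length proportional to $\sum b_i$, with better constants than ours when there are few terms.

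Theorem \ref{thm1} is a consequence of two results that do not involve weights. The first sharpens the conditional Jensen inequality, which asserts only that $\Delta_{E(Y\mid T),Y}\ge0$.

\begin{theorem}\label{thm3}
Let $(T,Y)$ be log-concave, and suppose that $E(Y\mid T)=m(T)$ for a monotone function $m$. Then $m(T)\lhd Y$. In particular, $X\lhd Y$ whenever $(X,Y)$ is log-concave and $E(Y\mid X)=X$.
\end{theorem}

For the second, let $Q_X(u)=\inf\{t:\Pr(X\le t)\ge u\}$, $0<u<1$, be the quantile function of $X$.

\begin{theorem}\label{thm4}
Let $(Y_1,Y_2)$ be log-concave and let $\xi$ be uniform on $(0,1)$. Then
\[
Y_1+Y_2\ \lhd\ Q_{Y_1}(\xi)+Q_{Y_2}(\xi).
\]
Consequently, there is a level $u_0\in[0,1]$ such that
\begin{equation}\label{var}
Q_{Y_1+Y_2}\ge Q_{Y_1}+Q_{Y_2}\ \mbox{ on }(0,u_0),\qquad
Q_{Y_1+Y_2}\le Q_{Y_1}+Q_{Y_2}\ \mbox{ on }(u_0,1).
\end{equation}
\end{theorem}

If $(Y_1,Y_2)$ has a density symmetric about the origin, one can take $u_0=1/2$. Comparing derivatives at this level gives $1/f_{Y_1+Y_2}(0)\le1/f_{Y_1}(0)+1/f_{Y_2}(0)$, where $f_X$ denotes the density of $X$. This is Busemann's theorem on central sections \cite{Bu}, in the form given by Ball \cite{Ba}. Theorem \ref{thm4} is thus an extension of Busemann's theorem to distributions with no center of symmetry.

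Theorem \ref{thm2} requires one further result. It is a continuous counterpart of Darroch's theorem \cite{Da} that the mode of a sum of independent Bernoulli variables is within one unit of the mean.

\begin{theorem}\label{thm5}
Let $Z_1,\ldots,Z_n$ be independent, with log-concave densities and standard deviations at most $\sigma_*$, and let $S=\sum Z_i$. Then the density of $S$ is non-decreasing on $(-\infty,ES-5\sigma_*)$ and non-increasing on $(ES+5\sigma_*,\infty)$.
\end{theorem}

We turn to special cases. Write $\bar Y_k=k^{-1}\sum_{i\le k}Y_i$ and $\bar b=n^{-1}\sum b_i$.

\begin{corollary}\label{cor1}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ with a log-concave density, mean $\mu$ and variance $\sigma^2$.
\begin{enumerate}
\item[(1)] If the $b_i$ are not all equal, the distribution functions of $\sum b_iY_i$ and $\bar b\sum Y_i$ cross exactly once.
\item[(2)] If $k<n$, the distribution functions of $\bar Y_k$ and $\bar Y_n$ cross exactly once. Moreover, for $x>15\sigma/k$,
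\[
\Pr(\bar Y_n>\mu+x)\le\Pr(\bar Y_k>\mu+x),\qquad
\Pr(\bar Y_n<\mu-x)\le\Pr(\bar Y_k<\mu-x).
\]
\item[(3)] If $a\prec b$ differ in only two components and are not rearrangements of each other, then $F_a$ and $F_b$ cross exactly once.
\end{enumerate}
\end{corollary}

Parts (1) and (2) use Theorem \ref{thm1}(i) with a single block. In (2), take $b=(1/k,\ldots,1/k,0,\ldots,0)$ and also apply Theorem \ref{thm2}. Part (3) is Theorem \ref{thm1}(ii) with a transposition. The corollary covers the gamma, Weibull and generalized Rayleigh distributions with shape parameter at least 1, the beta distributions with both parameters at least 1, the Gumbel and skew-normal distributions, and their truncations to intervals.

For Weibull variables with parameter $p>1$ and positive weights, Yu \cite{Yu11} showed that $\sum b_iY_i$ lies stochastically between $b_*\sum Y_i$ and $b^*\sum Y_i$. Here $b_*$ is the geometric mean of the weights and $b^*$ is their power mean of order $p/(p-1)$. Part (1) supplies the comparison at the arithmetic mean, which lies between the two.

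Under a larger symmetry group, Theorem \ref{thm3} reaches every pair $a\prec b$.

\begin{corollary}\label{cor2}
Let $M$ be a log-concave random real symmetric $n\times n$ matrix such that $OMO^{\top}$ has the distribution of $M$ for every orthogonal $O$. Put $Y_i=M_{ii}$. Then $S_a\lhd S_b$ for all $a\prec b$.
\end{corollary}

This applies to all densities proportional to $\exp(-\tr\psi(M))$ with $\psi$ convex. Wishart matrices give the conclusion of Theorem \ref{thmB} for $\alpha\ge(n+1)/2$.

Here are three applications.
\begin{itemize}
\item
The lifetime of a standby system with components from a scale family is a weighted sum. Suppose the lifetime density is log-concave and the total expected lifetime is fixed. By Corollary \ref{cor1}, identical components are at least as reliable as a given unequal design for missions up to some length, and at most as reliable for all longer missions.
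\item
The quantile $Q_X(u)$ is the Value-at-Risk of the loss $X$ at level $u$. By Theorem \ref{thm4}, merging two jointly log-concave losses can raise the total Value-at-Risk only below a single threshold level, and can lower it only above that level. No condition on the dependence is needed.
\item
Let $T=Y+Z$, where the parameter $Y$ and the noise $Z$ are independent with log-concave densities. The posterior mean $E(Y\mid T)$ is monotone in $T$ by Efron's theorem \cite{Ef}. By Theorem \ref{thm3}, its distribution function crosses the prior exactly once.
\end{itemize}

We have not proved that the crossing is unique for \emph{every} pair $a\prec b$ and every log-concave distribution. Outside the cases above, Theorem \ref{thm2} only confines the crossings to a short interval, and Theorem \ref{thmB} is not contained in our results. The general statement would follow if Theorem \ref{thm4} could be extended from two summands to any number of them. We leave this question open.

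\section{Proofs}\label{sec2}

As in \cite{KR,Yu11}, the basic tool is Pr\'ekopa's theorem \cite{Pre}, which we use in the following form.

\begin{lemma}\label{lem1}
If $Y$ is a log-concave random vector and $k(z,y)$ is log-concave in $(z,y)$, then $Ek(z,Y)$, when finite, is log-concave in $z$.
\end{lemma}

The functions $\Delta_{X,Y}$ in Theorems \ref{thm3} and \ref{thm4} are naturally sums of two such expectations, and sums do not preserve log-concavity. What saves the argument is that each sum is a minimum over an auxiliary parameter, which can be moved so as to make the two terms proportional. This idea is Hadwiger's \cite{Ha}, who used it to prove a Brunn--Minkowski inequality for moments of inertia; see \cite[Section 3]{LWZ} for a recent account. We need the following abstract version.

\begin{lemma}\label{lem2}
Let $U,V:\R^2\to[0,\infty)$ be log-concave in $(t,s)$ and continuous in $s$. Suppose that, for each $t$,
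\[
\lim_{s\to-\infty}U(t,s)=0,\qquad\lim_{s\to\infty}V(t,s)=0.
\]
Then $D(t)=\inf_s\{U(t,s)+V(t,s)\}$ is log-concave.
\end{lemma}

\begin{proof}
Fix $t_0,t_1$ with $D(t_0),D(t_1)>0$. Fix also $\theta\in(0,1)$ and $s\in\R$, and put $t=(1-\theta)t_0+\theta t_1$. For $j=0,1$, the function
\[
p_j(x)=\frac{U(t_j,x)}{U(t_j,x)+V(t_j,x)},\qquad x\in\R,
\]
is continuous. Its denominator is at least $D(t_j)$, so $p_j(-\infty)=0$ and $p_j(\infty)=1$. As $r$ runs through $\R$, the difference
\[
p_0(s+\theta r)-p_1(s-(1-\theta)r)
\]
therefore passes continuously from $-1$ to $1$. Choose $r$ at which it vanishes, and set $s_0=s+\theta r$ and $s_1=s-(1-\theta)r$. Then $(1-\theta)s_0+\theta s_1=s$, and $p_0(s_0)$ and $p_1(s_1)$ have a common value $p$.

Write $W_j=U(t_j,s_j)+V(t_j,s_j)$. By log-concavity,
\[
U(t,s)\ge p\,W_0^{1-\theta}W_1^\theta,\qquad V(t,s)\ge(1-p)\,W_0^{1-\theta}W_1^\theta.
\]
Adding these and using $W_j\ge D(t_j)$ gives $U(t,s)+V(t,s)\ge D(t_0)^{1-\theta}D(t_1)^\theta$. Now take the infimum over $s$.
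\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $T$ is constant, then $m(T)=EY$ and
\[
\Delta_{m(T),Y}(t)=\min\{E(Y-t)_+,\,E(t-Y)_+\}.
\]
This is a minimum of two log-concave functions by Lemma \ref{lem1}, and so is log-concave.

Otherwise $T$ has a density. Replacing $T$ by $-T$ if necessary, we may assume that $m$ is non-decreasing. Define
\[
U(t,s)=E\bigl[(Y-t)_+1_{\{T\le s\}}\bigr],\qquad
V(t,s)=E\bigl[(t-Y)_+1_{\{T>s\}}\bigr].
\]
Each integrand is the positive part of a linear function of $(t,s,T,Y)$ times the indicator of a half-space. Hence $U$ and $V$ are log-concave by Lemma \ref{lem1}. The other hypotheses of Lemma \ref{lem2} follow by dominated convergence, because $T$ has no atoms.

Since $(Y-t)_+-(t-Y)_+=Y-t$, we have
\begin{align*}
U(t,s)+V(t,s)&=E(Y-t)_+-E\bigl[(Y-t)1_{\{T>s\}}\bigr]\\
&=E(Y-t)_+-E\bigl[(m(T)-t)1_{\{T>s\}}\bigr].
\end{align*}
The last expectation is at most $E(m(T)-t)_+$. By monotonicity, $\{m(T)>t\}$ agrees with $\{T>s_*\}$ up to a null set for some $s_*\in[-\infty,\infty]$, and the bound is approached as $s\to s_*$. Therefore
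\[
\inf_s\{U(t,s)+V(t,s)\}=\Delta_{m(T),Y}(t),
\]
and Lemma \ref{lem2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Write $Q_i=Q_{Y_i}$, $S=Y_1+Y_2$ and $C=Q_1(\xi)+Q_2(\xi)$. We start from a standard identity for comonotonic sums (see \cite{Dh}):
\begin{equation}\label{como}
E(C-t)_+=\min_s\bigl\{E(Y_1-s)_++E(Y_2-t+s)_+\bigr\}.
\end{equation}
To verify it, note that $Q_i(\xi)$ has the distribution of $Y_i$, and that
\[
(C-t)_+\le(Q_1(\xi)-s)_++(Q_2(\xi)-t+s)_+,
\]
with equality unless the two expressions in parentheses on the right have opposite signs. Each $Q_i$ is continuous, since $Y_i$ is supported on an interval. If $t=Q_1(u)+Q_2(u)$ for some $u$, the choice $s=Q_1(u)$ rules out opposite signs. Otherwise $t\ge\sup(Q_1+Q_2)$ or $t\le\inf(Q_1+Q_2)$, and we take $s=\sup Q_1$ or $s=\inf Q_1$, respectively. This proves (\ref{como}).

For real $x$ and $y$,
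\[
x_++y_+-(x+y)_+=(\min\{-x,y\})_++(\min\{x,-y\})_+.
\]
Taking $x=Y_1-s$ and $y=Y_2-t+s$, and using (\ref{como}), we obtain $\Delta_{S,C}(t)=\min_s\{U(t,s)+V(t,s)\}$, where
\[
U(t,s)=E(\min\{s-Y_1,\,Y_2-t+s\})_+,\qquad
V(t,s)=E(\min\{Y_1-s,\,t-s-Y_2\})_+.
\]
The integrands are positive parts of concave functions of $(t,s,Y_1,Y_2)$. Thus $U$ and $V$ are log-concave by Lemma \ref{lem1}. They are continuous, and the bounds $U\le E(s-Y_1)_+$ and $V\le E(Y_1-s)_+$ give the required limits. Lemma \ref{lem2} now yields $S\lhd C$.

For (\ref{var}), note that $Q_C=Q_1+Q_2$. Let $t_0$ be as in (\ref{cross}) for the pair $(S,C)$, and put $u_0=\Pr(C\le t_0)$. If $u<u_0$, then $Q_C(u)\le t_0$. For every $t<Q_C(u)$ we then have $\Pr(S\le t)\le\Pr(C\le t)<u$, so $Q_S(u)\ge Q_C(u)$. If $u>u_0$, then $Q_C(u)\ge t_0$. Hence $\Pr(S\le Q_C(u))\ge\Pr(C\le Q_C(u))\ge u$, so $Q_S(u)\le Q_C(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
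In case (i), let $G$ be the group of permutations that map each block to itself. For $\pi\in G$ we have $a^\pi=a$, so $(S_a,S_{b^\pi})$ has the distribution of $(S_a,S_b)$. The average of $b^\pi$ over $G$ is $a$, and therefore
\[
E(S_b\mid S_a)=\frac1{|G|}\sum_{\pi\in G}E(S_{b^\pi}\mid S_a)=S_a.
\]
The pair $(S_a,S_b)$ is log-concave, and Theorem \ref{thm3} gives $S_a\lhd S_b$.

In case (ii), apply Theorem \ref{thm4} to the log-concave pair $(\lambda S_b,(1-\lambda)S_{b^\pi})$. Its sum is $S_a$. By exchangeability, the sum of its quantile functions is $Q_{S_b}$. Again $S_a\lhd S_b$.

Finally, since $\sum a_i=\sum b_i$,
\[
\Var S_b-\Var S_a=\tfrac12E(Y_1-Y_2)^2\bigl(\|b\|_2^2-\|a\|_2^2\bigr).
\]
This is positive under the additional assumptions, by strict convexity of $\|\cdot\|_2^2$. The two distributions are then different.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Horn's theorem \cite{Ho}, $a\prec b$ implies that some real symmetric matrix $B$ has diagonal $a$ and eigenvalues $b$. By orthogonal invariance, $\tr(BM)$ has the distribution of $S_b$. Conjugation by a diagonal matrix of signs preserves both the distribution and the diagonal of $M$. Hence every off-diagonal entry has conditional mean zero given the diagonal, and $E(\tr(BM)\mid S_a)=S_a$. Theorem \ref{thm3} applies to the pair $(S_a,\tr(BM))$.
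\end{proof}

\begin{remark}
The crossing statements in Theorems \ref{thm1}, \ref{thm3} and \ref{thm4} also hold for some distributions with power tails. Suppose the variables involved are linear functions of a vector in $\R^N$ with density $\varphi^{-r}$, where $\varphi:\R^N\to(0,\infty]$ is convex and $r>N+1$. Each of $U$ and $V$ is the integral of $\varphi^{-r}$ over a section of a fixed convex set, with one extra variable of integration running from zero to the integrand. By the Borell--Brascamp--Lieb theorem \cite{BL}, $U^{-\gamma}$ and $V^{-\gamma}$ are convex for $\gamma=1/(r-N-1)$. The proof of Lemma \ref{lem2} uses only the homogeneity and monotonicity of the geometric mean, so it applies to the power mean of order $-\gamma$ as well. Thus $\Delta^{-\gamma}$ is convex, and (\ref{cross}) follows as before.
\end{remark}

For the remaining two theorems we recall a result of Johnson and Rogers \cite{JR}: if $t_0$ is a mode of a unimodal variable $X$, then
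\begin{equation}\label{jr}
|t_0-EX|\le\sqrt{3\Var X}.
\end{equation}
This alone places the mode of a sum within a multiple of the standard deviation of the whole sum. To obtain Theorem \ref{thm5}, we split the distance from mean to mode among the summands, and bound each share by a coefficient $\delta_i$ with $\sum\delta_i=1$.

\begin{proof}[Proof of Theorem \ref{thm5}]
By (\ref{jr}) we may assume $n\ge2$, and we center the $Z_i$. We may also add to each $Z_i$ an independent $N(0,\varepsilon^2)$ variable. Indeed, as $\varepsilon\to0$, the smoothed density of $S$ converges to the original one at its continuity points, and the asserted monotonicity passes to the limit. All densities below are then positive, smooth and bounded, with bounded derivatives.

Let $f_i$, $g_i$ and $p$ be the densities of $Z_i$, $S-Z_i$ and $S$. Let $m$ be a mode of $p$; we must show that $|m|\le5\sigma_*$. Since $\sum E(Z_i\mid S=t)=t$,
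\begin{equation}\label{euler}
t\,p(t)=\sum_{i=1}^n\int xf_i(x)g_i(t-x)\dd x.
\end{equation}
Let $X_i$ have density $f_i(x)g_i(m-x)/p(m)$, and put
\[
\rho_i(x)=\frac{g_i'(m-x)}{g_i(m-x)},\qquad\delta_i=E[X_i\rho_i(X_i)].
\]
Evaluating (\ref{euler}) and its derivative at $t=m$, where $p'(m)=0$, gives
\begin{equation}\label{sums}
m=\sum EX_i,\qquad 1=\sum\delta_i.
\end{equation}
Each $\rho_i$ is non-decreasing because $g_i$ is log-concave, and $E\rho_i(X_i)=p'(m)/p(m)=0$. Thus $\delta_i=\Cov(X_i,\rho_i(X_i))\ge0$. By (\ref{sums}), it suffices to prove that
\begin{equation}\label{share}
|EX_i|\le5\,\delta_i\sqrt{\Var Z_i}.
\end{equation}

Fix $i$ and drop it from the notation. Multiplying all the variables by a non-zero constant leaves $\delta$ unchanged. We may therefore assume that $f$ has variance 1, and need only bound $EX$ from above. Introduce the Stein kernel of $f$,
\[
\tau(x)=\frac1{f(x)}\int_x^\infty yf(y)\dd y\ge0.
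\]
The function $\tau f$ has derivative $-xf(x)$, vanishes at $\pm\infty$, and has integral 1. Integration by parts gives $EX=-E[\tau(X)\rho(X)]$. Let $X'$ be an independent copy of $X$. Since $E\rho(X)=0$, this can be written as
\begin{equation}\label{cov}
EX=E\bigl[(\tau(X)-\tau(X'))(\rho(X')-\rho(X))\,1_{\{X<X'\}}\bigr].
\end{equation}
Put $c_0=\e/2$ and $c_1=(1-1/\e)\sqrt{12}$. The next two claims are proved in the Appendix.

\begin{claim}\label{claim1}
For $x<x'$, we have $\tau(x)-\tau(x')\le(x'-x)(c_0+c_1/2+x_+)$.
\end{claim}

\begin{claim}\label{claim2}
We have $EX_+\le c_1$.
\end{claim}

Define
\[
\eta(x)=E\bigl[(X'-x)(\rho(X')-\rho(x))\,1_{\{X'>x\}}\bigr].
\]
This function is non-negative and non-increasing, and $E\eta(X)=\Cov(X,\rho(X))=\delta$. By (\ref{cov}) and Claim \ref{claim1},
\[
EX\le E\bigl[(c_0+c_1/2+X_+)\,\eta(X)\bigr].
\]
The two factors are monotone in opposite directions. Chebyshev's covariance inequality and Claim \ref{claim2} therefore give
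\[
EX\le(c_0+c_1/2+EX_+)\,\delta\le(c_0+3c_1/2)\,\delta.
\]
As $c_0+3c_1/2<4.65$, this proves (\ref{share}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\mu=0$. The vector $a$ can be reached from $b$ by finitely many steps, each of which replaces two components by a pair that they majorize \cite[Lemma 2.B.1]{MO}. Neither $\|\cdot\|_2$ nor $\|\cdot\|_\infty$ increases along the way. It is therefore enough to treat the case
\[
(b_1,b_2)=(s+d,s-d),\qquad(a_1,a_2)=(s+c,s-c),\qquad0\le c<d,
\]
with $a_i=b_i$ for $i\ge3$.

Put $A=a_1Y_1+a_2Y_2$, $B=b_1Y_1+b_2Y_2$ and $R=\sum_{i\ge3}b_iY_i$. By Theorem \ref{thm1}(ii), $\Delta_{A,B}$ is log-concave. Taylor's formula gives $E\phi(B)-E\phi(A)=\int\phi''(t)\Delta_{A,B}(t)\dd t$ for polynomials $\phi$. In particular,
\[
\int\Delta_{A,B}(t)\dd t=\sigma^2(d^2-c^2),\qquad
\int t^2\Delta_{A,B}(t)\dd t=\frac{EB^4-EA^4}{12}.
\]
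Let $W$ be independent of the $Y_i$, with density proportional to $\Delta_{A,B}$. Since
\[
\Delta_{S_a,S_b}(t)=E\Delta_{A,B}(t-R),
\]
the function $\Delta_{S_a,S_b}$ is a positive multiple of the log-concave density of $W+R$. Its right derivative is $F_b-F_a$. So we must show that this density is non-decreasing to the left of $-w$ and non-increasing to the right of $w$.

We first bound $EW^2$. A non-negative variable $\zeta$ with a log-concave density satisfies $E\zeta^4\le6(E\zeta^2)^2$; see \cite{KPB}. Taking $\zeta=|Y_1-Y_2|$ gives $2EY_1^4+6\sigma^4\le24\sigma^4$. The fourth cumulant $\kappa$ of $Y_1$ is therefore at most $6\sigma^4$. From
\[
EB^4=2\kappa(s^4+6s^2d^2+d^4)+12\sigma^4(s^2+d^2)^2
\]
and the corresponding formula for $A$, we obtain
\begin{equation}\label{w2}
\begin{split}
EW^2&=\frac{\kappa}{6\sigma^2}(6s^2+d^2+c^2)+\sigma^2(2s^2+d^2+c^2)\\
&\le8\sigma^2(s^2+d^2)=4\sigma^2(b_1^2+b_2^2).
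\end{split}
\end{equation}

It follows that $E(W+R)^2\le4\sigma^2\|b\|_2^2$. By (\ref{jr}) and the Cauchy--Schwarz inequality, a mode $t_0$ of $W+R$ satisfies
\[
|t_0|\le|EW|+\sqrt{3\Var(W+R)}\le2\sqrt{E(W+R)^2}\le4\sigma\|b\|_2.
\]
This proves (\ref{window}) with $4\sigma\|b\|_2$ in place of $w$.

Next apply Theorem \ref{thm5} to $W$ and the non-zero terms of $R$. The density of $W+R$ has the required monotonicity outside $[-w',w']$, where
\[
w'=|EW|+5\max\bigl\{\sqrt{\Var W},\,\sigma\|b\|_\infty\bigr\}.
\]
By (\ref{w2}), $EW^2\le8\sigma^2\|b\|_\infty^2$. If the maximum is attained by its first term, then $w'\le\sqrt{26\,EW^2}\le\sqrt{208}\,\sigma\|b\|_\infty$. Otherwise $w'\le(\sqrt8+5)\sigma\|b\|_\infty$. In both cases $w'\le15\sigma\|b\|_\infty$, which completes the proof.
\end{proof}

\appendix
\section*{Appendix: Proofs of Claims \ref{claim1} and \ref{claim2}}
\setcounter{equation}{0}
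\renewcommand{\theequation}{A.\arabic{equation}}

Here $f$ is a smooth positive log-concave density with mean zero and variance one. Let $Z$ have density $f$ and distribution function $F$, and write $\bar F=1-F$. We use two known bounds:
\[
1/\e\le F(0)\le1-1/\e,\qquad f(0)\ge1/\sqrt{12}.
\]
The first is Gr\"unbaum's inequality for log-concave densities \cite[Lemma 5.4]{LV}, and the second is due to Fradelizi \cite{Fr}. Together with $EZ_+=E(-Z)_+\le1/2$, they give
\begin{equation}\label{consts}
E(-Z\mid Z\le0)\le c_0,\qquad E(Z\mid Z>0)\le c_0,\qquad\bar F(0)/f(0)\le c_1.
\end{equation}
By Lemma \ref{lem1}, the functions $F$, $\bar F$, $\int_{-\infty}^xF$ and $\int_x^\infty\bar F$ are log-concave. Consequently $f/F$, $\bar F/f$ and $E(Z-x\mid Z>x)$ are non-increasing in $x$, while
\[
\beta(x)=E(x-Z\mid Z\le x)
\]
is non-decreasing.

\begin{proof}[Proof of Claim \ref{claim1}]
Since $EZ=0$, we have $\tau(x)f(x)=F(x)(\beta(x)-x)$. The monotonicity of $f/F$ gives $f'/f\le f/F$. Hence
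\[
\tau'(x)=-x-\tau(x)\frac{f'(x)}{f(x)}\ge-x-\tau(x)\frac{f(x)}{F(x)}=-\beta(x).
\]
Now $\beta$ is non-decreasing and $\beta(x)-x=-E(Z\mid Z\le x)$ is non-increasing, so $\beta(x)\le\beta(0)+x_+$. By (\ref{consts}),
\begin{equation}\label{slope}
-\tau'(x)\le c_0+x_+,\qquad x\in\R.
\end{equation}
Also, for $x\ge0$,
\begin{equation}\label{size}
\tau(x)=\frac{\bar F(x)}{f(x)}\bigl(x+E(Z-x\mid Z>x)\bigr)\le c_1(x+c_0).
\end{equation}

Suppose first that $0\le x<x'$, and put $\ell=x'-x$. If $\ell\le c_1$, integrating (\ref{slope}) gives
\[
\tau(x)-\tau(x')\le\ell(c_0+x+\ell/2)\le\ell(c_0+x+c_1/2).
\]
If $\ell>c_1$, then $\tau(x')\ge0$ and (\ref{size}) give $\tau(x)-\tau(x')\le\ell(c_0+x)$. This proves the claim for $x\ge0$.

For $x<0$, use (\ref{slope}) on the interval $[x,\min\{x',0\}]$. If $x'>0$, add the inequality just proved for the pair $(0,x')$. The total is at most $(x'-x)(c_0+c_1/2)$.
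\end{proof}

\begin{proof}[Proof of Claim \ref{claim2}]
Recall that $X$ has density $f(x)g(m-x)/p(m)$, where $p$ is the convolution of $f$ and $g$, and $m$ maximizes $p$. For $x\ge y\ge0$, log-concavity gives $f(x)f(0)\le f(y)f(x-y)$. Therefore, for $y\ge0$,
\[
\Pr(X>y)\le\frac{f(y)}{f(0)\,p(m)}\int_{\R}f(x-y)g(m-x)\dd x
=\frac{f(y)}{f(0)}\cdot\frac{p(m-y)}{p(m)}\le\frac{f(y)}{f(0)}.
\]
Integrating over $y\ge0$ and using (\ref{consts}), we obtain $EX_+\le\bar F(0)/f(0)\le c_1$.
\end{proof}

\end{document}
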